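# Unfoldable Cardinals and Homogeneous Sets of Every Countable Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Below a Ramsey cardinal, the unfoldable cardinals are exactly the weakly compact $\kappa$ such that $\kappa\to({<}\omega_1)^{<\omega}_{<\kappa}$. A regressive form of this relation characterises the existence of long chains of end elementary extensions. In the Dodd–Jensen core model $K$ no Ramsey cardinal is needed: every unfoldable cardinal is strongly unfoldable or satisfies the relation. We also find the exact consistency strength of a definably long unfoldable cardinal in $K$.

## 0. Introduction.

Let $\kappa$ be inaccessible and $S\subseteq V_\kappa$. An **unfolding** of $(V_\kappa,\in,S)$ is a proper elementary extension $(N,\in,S')$ with $N$ transitive. By a theorem of Keisler [Ka 03, 4.5], $\kappa$ is weakly compact iff every $(V_\kappa,\in,S)$ has an unfolding. Villaveces [Vi 98] called $\kappa$ **unfoldable** if there are always unfoldings of arbitrarily large height, and **long unfoldable** if there is always a chain of unfoldings of length $\mathrm{Ord}$.

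His main result on their size is that the first unfoldable lies below any weakly compact $\kappa$ with $\kappa\to(\omega_1)^{<\omega}_{<\kappa}$, and so below the first Ramsey [Vi 98, 3.4, 3.5]. If there is a Ramsey cardinal, it also lies above the first weakly compact [Vi 98, 3.6]. Without such a hypothesis the first weakly compact can be unfoldable [CGHS 15].

Welch [We 04] lowered the upper bound: there is a long unfoldable below every $\omega$-closed cardinal, a notion weaker than $\omega_1$-Erdős. For a ZFC-definable version of long unfoldability, he also bounded the strength of '$V=K$ and there is a long unfoldable'. His upper bound is $\omega^2$-$\Pi^1_1$-determinacy, and his lower bound concerns sharps and universally Baire subsets of $\omega_1$. (We quote [We 04] from its abstract and use none of its results.)

We replace these bounds by exact values. The relation $\theta\to({<}\omega_1)^{<\omega}_\lambda$ says that every colouring of $[\theta]^{<\omega}$ with $\lambda$ colours has homogeneous sets of every countable order type, *all with the same sequence of colours*.

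**Theorem 1.3 (main case).** *Suppose that there is a Ramsey, or merely an $\omega_1$-Erdős, cardinal $\theta\geq\kappa$. Then*
$$\kappa\text{ is unfoldable}\iff\kappa\text{ is weakly compact and }\kappa\to({<}\omega_1)^{<\omega}_{<\kappa}.$$
*The implication from right to left holds without $\theta$.*

So the first unfoldable *is* the first weakly compact with this partition property, whenever the latter exists. A regressive version $\to_r$ of the relation does the same for long chains (Theorem 2.3). We then remove the cardinal $\theta$, assuming $V=K$ (Theorems 3.2 and 3.3). The table collects these characterisations; 'w.c.' means weakly compact.

| | Ramsey $\theta>\kappa$ | $V=K$ |
|---|---|---|
| $\kappa$ is unfoldable iff | w.c. and $\kappa\to({<}\omega_1)^{<\omega}_{<\kappa}$ | the same, or strongly unfoldable |
| $\kappa$ is long unfoldable iff | w.c. and $\kappa\to_r({<}\omega_1)^{<\omega}_{<\kappa}$ (chains of length $\theta$ in $V_\theta$) | the same (definable chains) |

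It follows that '$V=K$ and there is a definably long unfoldable' is equiconsistent with a weakly compact $\kappa\to_r({<}\omega_1)^{<\omega}_{<\kappa}$. This is strictly weaker than an almost ${<}\omega_1$-Erdős cardinal (Theorem 3.5).

Partition relations with one colour sequence for all countable order types go back to Baumgartner and Galvin [BaGa 78] and Donder and Koepke [DoKo 83]. The absoluteness of countable homogeneous sets and the use of well-founded Ehrenfeucht–Mostowski models are due to Silver [Si 70], [Si 71]. Joining theories of indiscernibles by the tree property is the idea of [Vi 98, 1.5]. The method of Section 2.1 is standard for Erdős cardinals [Ba 77].

Throughout, $\kappa$ is inaccessible and $o(N)=N\cap\mathrm{Ord}$. Finitely many predicates are coded as one. If $(N,\in,S')$ is an unfolding, then $S'\cap x\in N$ for all $x\in N$, by elementarity. Chains are strictly increasing under $\prec$, so heights increase along them. Statements about arbitrary classes are read in Gödel–Bernays set theory.

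## 1. Unfoldable Cardinals.

### 1.1 Pulling homogeneous sets back.

Let $C$ be a set of ordinals, and let $f,g$ be functions on $[C]^{<\omega}$. A set $H\subseteq C$ is **homogeneous** for $f$ if $f$ is constant on each $[H]^n$. It has **pattern** $t$ for $g$ if $g(a)=t(|a|)$ for all $a\in[H]^{<\omega}$.

**Definition 1.** An $\omega$-sequence $t$ is a **solution** for $(C,f,g)$ if, for every $\alpha<\omega_1$, some $H\subseteq C$ of order type $\alpha$ is homogeneous for $f$ and has pattern $t$ for $g$. If $f$ is constant, we speak of a solution for $g$.

- $\theta\to({<}\omega_1)^{<\omega}_\lambda$ means that every $g:[\theta]^{<\omega}\to\lambda$ has a solution.
- For regular uncountable $\theta$, $\theta\to_r({<}\omega_1)^{<\omega}_\lambda$ means that $(C,f,g)$ has a solution whenever $C$ is club in $\theta$, $g$ maps into $\lambda$, and $f$ is regressive, i.e. $f(a)<\min a$ when $\min a>0$.

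The subscript ${<}\kappa$ means 'for all $\lambda<\kappa$'.

An inaccessible $\theta$ is **$\omega_1$-Erdős** if every regressive $F$ on the finite subsets of a club has a homogeneous set of order type $\omega_1$. Ramsey cardinals are $\omega_1$-Erdős, and so is the least $\theta\to(\omega_1)^{<\omega}_2$ [Ba 77]. An inaccessible $\theta$ is **almost ${<}\omega_1$-Erdős** if every such $F$ has a solution. These cardinals were introduced in [DoKo 83] to measure the strength of the weak Chang conjecture. Coding $f$ and $g$ into one regressive function, we have
$$\omega_1\text{-Erdős}\ \Rightarrow\ \text{almost }{<}\omega_1\text{-Erdős}\ \Rightarrow\ \theta\to_r({<}\omega_1)^{<\omega}_{<\theta}\ \Rightarrow\ \theta\to({<}\omega_1)^{<\omega}_{<\theta}.$$

**Lemma 1.1.** *Let $C\subseteq\kappa$, $f:[C]^{<\omega}\to\kappa$ and $g:[C]^{<\omega}\to\lambda$, where $\lambda<\kappa$. Let $(N,\in,C',f',g')$ be an unfolding of $(V_\kappa,\in,C,f,g)$. If $t$ is a solution for $(C',f',g')$, witnessed by sets bounded in $o(N)$, then $t$ is a solution for $(C,f,g)$.*

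**Proof:** By elementarity $g'$ maps into $\lambda$, so $t\in{}^\omega\lambda\subseteq V_\kappa$. Fix an infinite $\alpha<\omega_1$, a bijection $e:\omega\to\alpha$, and a witness $H\subseteq C'\cap\eta$ of order type $\alpha$, where $\eta<o(N)$.

Consider the tree of finite sequences $s$ from $C'\cap\eta$ such that $s(i)<s(j)\leftrightarrow e(i)<e(j)$, and the range of $s$ is homogeneous for $f'$ with pattern $t$ for $g'$. This tree belongs to $N$, and $H$ gives an infinite branch through it. By absoluteness of well-foundedness, $N$ contains an infinite branch. Its range is a witness of order type $\alpha$ lying in $N$. Since $t,\alpha\in V_\kappa$, elementarity gives such a witness for $(C,f,g)$. $\Box$

### 1.2 Building unfoldings.

Fix $S\subseteq V_\kappa$ and a bijection $\pi:V_\kappa\to\kappa$, and let $\mathfrak A=(V_\kappa,\in,S,\pi)$. By *terms* we mean the definable Skolem terms that choose $\pi$-least witnesses. For $\xi\le\kappa$, let $\mathcal L_\xi$ be the language of $\mathfrak A$ with constants for the elements of $V_\xi$. We identify finite sets of ordinals with increasing tuples.

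For $\xi<\kappa$ and $a\in[\kappa]^n$, let $g_\xi(a)$ be the set of $\mathcal L_\xi$-formulas $\varphi(v_0,\dots,v_{n-1})$ true of $a$ in $\mathfrak A$. Each $g_\xi$ has fewer than $\kappa$ values.

**Definition 2.** A **blueprint** is a sequence $T=\langle T(n):n<\omega\rangle$ of sets of $\mathcal L_\kappa$-formulas such that, for every $\xi<\kappa$, the sequence $T{\restriction}\xi=\langle T(n)\cap\mathcal L_\xi:n<\omega\rangle$ is a solution for $g_\xi$.

**Lemma 1.2.** *Let $T$ be a blueprint and $\delta$ a limit ordinal. There is a unique unfolding $N_\delta$ of $\mathfrak A$ generated by $V_\kappa$ and an increasing sequence of ordinals $\langle c_i:i<\delta\rangle$ whose increasing $n$-tuples satisfy $T(n)$. Moreover $o(N_\delta)\geq\delta$ and $|N_\delta|=\kappa+|\delta|$.*

**Proof:** Let $\Gamma$ consist of the sentences $\varphi(c_{i_0},\dots,c_{i_{n-1}})$ with $i_0<\dots<i_{n-1}<\delta$ and $\varphi\in T(n)$. We claim:

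$(\dagger)$ every countable $\Gamma_0\subseteq\Gamma$ holds in $\mathfrak A$ under some interpretation of the $c_i$ occurring in it.

Indeed, $\Gamma_0$ uses only constants from some $V_\xi$ with $\xi<\kappa$, and the $c_i$ occurring in it have some countable order type $\alpha$. Interpret them, in order, by a set of order type $\alpha$ with pattern $T{\restriction}\xi$ for $g_\xi$.

Thus $\Gamma$ is consistent. It is complete and contains the elementary diagram of $\mathfrak A$. Let $M$ be the Skolem hull of the constants in a model of $\Gamma$. An infinite descending $\in$-sequence in $M$ would be described by countably many sentences of $\Gamma$. By $(\dagger)$ there would be one in $V_\kappa$. So $M$ is well-founded.

Suppose $M\models\tau(\vec c\,)\in x$, where $x\in V_\kappa$. Choose $\xi$ such that $x\in V_\xi$ and $\tau$ is an $\mathcal L_\xi$-term. Take a tuple $h$ from an infinite set with pattern $T{\restriction}\xi$. Then $\tau(h)=y$ for some $y\in x\subseteq V_\xi$. So the formula $\tau(\vec v)=y$ is in $T$, and $M\models\tau(\vec c\,)=y$.

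Hence the transitive collapse $N_\delta$ of $M$ fixes $V_\kappa$ pointwise. The extension is proper, since $c_0=y\in V_\kappa$ would imply $c_1=y$. Uniqueness follows from the completeness of $\Gamma$, and the remaining claims are immediate. $\Box$

**Theorem 1.3.**

**i** *If $\kappa$ is weakly compact and $\kappa\to({<}\omega_1)^{<\omega}_{<\kappa}$, then $\kappa$ is unfoldable.*

**ii** *If $\kappa$ is unfoldable, $\lambda<\kappa$, and some ordinal $\theta$ satisfies $\theta\to({<}\omega_1)^{<\omega}_\lambda$, then $\kappa\to({<}\omega_1)^{<\omega}_\lambda$.*

**Proof: i** Fix $S$. Form the tree whose level $\xi<\kappa$ consists of the solutions for $g_\xi$, ordered by restriction of the language. A solution for $g_\xi$ restricts to a solution for $g_\zeta$ when $\zeta<\xi$. Each level is nonempty by the partition relation, and has size less than $\kappa$ by inaccessibility. By weak compactness the tree has a cofinal branch, and its coordinatewise union is a blueprint. Lemma 1.2 now gives unfoldings of arbitrarily large height.

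**ii** Given $g:[\kappa]^{<\omega}\to\lambda$, take an unfolding $(N,\in,g')$ with $o(N)>\theta$. The restriction of $g'$ to $[\theta]^{<\omega}$ has a solution. By Lemma 1.1, so does $g$. $\Box_{1.3}$

The hypothesis on $\theta$ in **ii** cannot be weakened, since the conclusion implies it.

### 1.3 Where is the first unfoldable?

**Lemma 1.4.** *Let $\theta$ be inaccessible, with $\theta\to({<}\omega_1)^{<\omega}_{<\theta}$. For every $\lambda<\theta$ there is $\xi<\theta$ with $\xi\to({<}\omega_1)^{<\omega}_\lambda$.*

**Proof:** Suppose not. For each $\xi<\theta$ choose $g^\xi:[\xi]^{<\omega}\to\lambda$ without a solution. Choose $\beta_\xi:{}^\omega\lambda\to\omega_1$ so that no subset of $\xi$ of order type $\beta_\xi(t)$ has pattern $t$ for $g^\xi$. For finite $a\subseteq\xi$ put
$$G(a\cup\{\xi\})=(\beta_\xi,g^\xi(a)),$$
and let $G(\emptyset)=0$. There are fewer than $\theta$ colours, so $G$ has a solution $s$.

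On an infinite set with pattern $s$, the function $\beta_\xi$ is independent of $\xi$. Hence there are $\beta$ and $t$ with $s(n+1)=(\beta,t(n))$ for all $n$. Take $H$ of order type $\beta(t)+1$ with pattern $s$, and let $\xi=\max H$. Then $\beta_\xi=\beta$, while $H\cap\xi$ has order type $\beta(t)$ and pattern $t$ for $g^\xi$. This is a contradiction. $\Box$

**Corollary 1.5.** *For $\theta$ as in Lemma 1.4, there is a club $D\subseteq\theta$ such that the unfoldable cardinals below $\theta$ are exactly the weakly compact members of $D$.*

**Proof:** Let $h(\lambda)$ be the least $\xi$ given by Lemma 1.4, and let $D$ be the set of closure points of $h$. By Lemma 1.4 applied to $\kappa$, an inaccessible $\kappa<\theta$ satisfies $\kappa\to({<}\omega_1)^{<\omega}_{<\kappa}$ iff $\kappa\in D$. Now use Theorem 1.3. $\Box$

**Corollary 1.6.** *If some weakly compact $\kappa$ satisfies $\kappa\to({<}\omega_1)^{<\omega}_{<\kappa}$, then the least such $\kappa$ is the first unfoldable. It exceeds the first $\alpha$-Erdős cardinal for every $\alpha<\omega_1$, and the weakly compact cardinals are not stationary in it.*

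**Proof:** By Theorem 1.3 **i** it is unfoldable, and by **ii** any smaller unfoldable would satisfy the partition relation. The other claims follow from Lemma 1.4 and Corollary 1.5. $\Box$

**Remark:** By Lemma 1.4, the relation $\kappa\to({<}\omega_1)^{<\omega}_{<\kappa}$ is a first order property of $V_\kappa$. So if it holds, $\kappa$ remains unfoldable after *any* forcing that keeps $\kappa$ weakly compact and adds no bounded subsets of $\kappa$.

## 2. Long Unfoldable Cardinals.

**Definition 3.** For regular $\theta>\kappa$, we call $\kappa$ **$\theta$-long unfoldable** if every $(V_\kappa,\in,S)$ has a chain of $\theta$ unfoldings, each belonging to $V_\theta$. This is the property $(*)^\theta_\kappa$ of [Vi 98]. We call $\kappa$ **definably long unfoldable** if one formula defines, for each $S$ and from some set parameter, a chain of unfoldings of length $\mathrm{Ord}$.

### 2.1 Good sets.

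Let $\theta$ be inaccessible and $\mathfrak B=(V_\theta,\in,\pi,\dots)$, with $\pi:V_\theta\to\theta$ a bijection and finitely many further predicates. Let $C_{\mathfrak B}$ be the club of $\gamma<\theta$ with $V_\gamma\prec\mathfrak B$. For tuples, $b<b'$ means $\max b<\min b'$.

A set $H\subseteq C_{\mathfrak B}$ of limit order type is **good** if any $n$-tuples $b<b'$ from $H$ satisfy the same formulas with parameters in $V_{\min b}$. Comparing with a higher tuple, we see that all $n$-tuples from a good set satisfy the same parameter-free formulas.

**Lemma 2.1.** *There is a regressive $f_{\mathfrak B}$ on $[C_{\mathfrak B}]^{<\omega}$ whose homogeneous sets of limit order type are good.*

**Proof:** For $n$-tuples $b<b'$, look for a formula $\varphi$ and $p\in V_{\min b}$ such that exactly one of $\varphi(p,b)$ and $\varphi(p,b')$ holds. If there is such a pair, let $f_{\mathfrak B}(b\cup b')$ be the least value of $1+\pi(\varphi,p)$. In all other cases the value is $0$. This function is regressive because $V_{\min b}\prec\mathfrak B$.

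Take $n$-tuples $b<b'<b''$ from a homogeneous set. If the constant value on $2n$-tuples were nonzero, the same $\varphi(p,\cdot)$ would have three different truth values at $b,b',b''$. So the value is $0$. $\Box$

**Lemma 2.2.** *Let $H$ be good and $\tau$ a parameter-free term.*

**i** *If $\tau(b)\in V_{\min b}$ for some $b\in[H]^n$, then $\tau$ is constant on $[H]^n$.*

**ii** *If $\gamma<\gamma'$ are in $H$ and $\tau(\gamma)\subseteq V_\gamma$, then $\tau(\gamma')\cap V_\gamma=\tau(\gamma)$.*

**iii** *Every element of $H$ is weakly compact.*

**Proof: i** By indiscernibility, $\tau(b)\in V_{\min b}$ for all $b\in[H]^n$. Using $\tau(b)$ as a parameter, we get $\tau(b)=\tau(b')$ whenever $b<b'$. Any two tuples have a common $b'$ above them.

**ii** Use each $x\in V_\gamma$ as a parameter in the formula $x\in\tau(v)$.

**iii** Let $\gamma<\gamma'$ be in $H$. Both are uncountable strong limit cardinals. Suppose they are singular, and let $\tau(\gamma)$ be the $\pi$-least cofinal map $\mathrm{cf}(\gamma)\to\gamma$. By **i** and **ii**, $\tau(\gamma)$ and $\tau(\gamma')$ have the same domain and the first is contained in the second. So they are equal, which is absurd.

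Thus $\gamma$ and $\gamma'$ are inaccessible. If they are not weakly compact, let $\tau(\gamma)$ be the $\pi$-least subtree of ${}^{<\gamma}2$ of height $\gamma$ with no cofinal branch. By **ii**, a node of $\tau(\gamma')$ at level $\gamma$ gives a cofinal branch through $\tau(\gamma)$, a contradiction. $\Box$

### 2.2 Long chains.

**Theorem 2.3.**

**i** *If $\kappa$ is weakly compact and $\kappa\to_r({<}\omega_1)^{<\omega}_{<\kappa}$, then $\kappa$ is definably long unfoldable, and $\theta$-long unfoldable for every regular $\theta>\kappa$.*

**ii** *If $\kappa$ is $\theta$-long unfoldable for some $\theta$ with $\theta\to_r({<}\omega_1)^{<\omega}_{<\kappa}$, then $\kappa$ is weakly compact and $\kappa\to_r({<}\omega_1)^{<\omega}_{<\kappa}$. The same holds if $\kappa$ is long unfoldable and every club class contains such a $\theta$.*

**Proof: i** Use $\mathfrak A$ and $g_\xi$ from Section 1.2. Following Silver, call a solution for $g_\xi$ *remarkable* if, for all $\mathcal L_\xi$-terms $\sigma,\tau$, it contains the formula
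$$\tau(u,v)\in\sigma(u)\ \rightarrow\ \tau(u,v)=\tau(u,w).$$
Here $u,v,w$ are consecutive blocks of variables, and $v,w$ have the same length.

Apply the partition relation to $C_{\mathfrak A}\setminus(\xi+1)$, $f_{\mathfrak A}$ and $g_\xi$. We obtain a solution $t$ for $g_\xi$ which is the pattern of a good set $H$ above $\xi$. Let $a<b<b'$ be tuples from $H$, and suppose $x=\tau(a,b)\in\sigma(a)$. Since $V_{\min b}\prec\mathfrak A$, we have $\sigma(a)\in V_{\min b}$, and so $x\in V_{\min b}$. Goodness then gives $\tau(a,b')=x$. Thus $t$ is remarkable.

Restrictions of remarkable solutions are remarkable. So the tree argument of Theorem 1.3 gives a blueprint $T$ with every $T{\restriction}\xi$ remarkable.

Let $\delta<\delta'$ be limit ordinals, and let $X$ be the hull of $V_\kappa\cup\{c_i:i<\delta\}$ in $N_{\delta'}$. We show that $X$ is transitive. Suppose $x\in y\in X$. Adding dummy variables, write $y=\sigma(a)$ and $x=\tau(a,b)$, where the indiscernibles in $a$ have indices below $\delta$ and those in $b$ have indices at least $\delta$. We may assume $b$ is nonempty.

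Choose tuples $b',b''$ of the same length as $b$, with $a<b'<b<b''$ and the indices of $b'$ below $\delta$. By indiscernibility, $\tau(a,b')\in\sigma(a)$. Two uses of remarkability give
$$x=\tau(a,b)=\tau(a,b'')=\tau(a,b')\in X.$$

By uniqueness $X=N_\delta$, so $N_\delta\prec N_{\delta'}$. Also $c_\delta\notin X$, since $c_\delta=\tau(a)$ would imply $c_{\delta+1}=\tau(a)$. So the $N_\delta$ form a chain, defined from $T$ by a fixed formula. If $\theta>\kappa$ is regular and $\delta<\theta$, then $|N_\delta|<\theta$ and so $N_\delta\in V_\theta$.

**ii** Weak compactness follows from Keisler's theorem. Given $(C,f,g)$ at $\kappa$, let $(N,\in,C',f',g')$ be the union of a chain of $\theta$ unfoldings in $V_\theta$. Then $o(N)=\theta$, the set $C'$ is club in $\theta$, and $f'$ is regressive. So $(C',f',g')$ has a solution. Its witnesses are countable, hence bounded in $\theta$, and Lemma 1.1 applies.

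For a chain of length $\mathrm{Ord}$, the union $C'$ is a club class. Choose a limit point $\theta>\kappa$ of $C'$ with the partition property, and apply Lemma 1.1 to a member of the chain of height above $\theta$. $\Box_{2.3}$

### 2.3 How large is the first long unfoldable?

**Theorem 2.4.** *Let $\theta$ be inaccessible.*

**i** *If $\theta\to_r({<}\omega_1)^{<\omega}_{<\theta}$, then the unfoldable cardinals are stationary in $\theta$.*

**ii** *If $\theta$ is almost ${<}\omega_1$-Erdős, then the weakly compact $\gamma$ with $\gamma\to_r({<}\omega_1)^{<\omega}_{<\gamma}$ are stationary in $\theta$.*

**Proof:** Let $D$ be any club in $\theta$ and $\mathfrak B=(V_\theta,\in,\pi,D)$. Then $C_{\mathfrak B}\subseteq D$.

**i** By Lemma 2.1 there is a good set. By Lemma 2.2 its elements are weakly compact members of $D$. So the weakly compact cardinals are stationary in $\theta$, and Corollary 1.5 finishes the proof.

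**ii** Suppose that every weakly compact $\gamma\in D$ has a counterexample $(\lambda_\gamma,C_\gamma,f_\gamma,g^\gamma)$ to the relation, and take the $\pi$-least one. For $t\in{}^\omega\lambda_\gamma$, let $\beta_\gamma(t)<\omega_1$ be the least order type for which $t$ has no witness. All these objects are given by terms in $\gamma$, and $\lambda_\gamma,\beta_\gamma\in V_\gamma$.

Let $H$ be good. By Lemma 2.2:

- $\lambda_\gamma$ and $\beta_\gamma$ are defined and constant on $H$, with values in $V_{\min H}$.
- For $\bar\gamma<\gamma$ in $H$ we have $C_\gamma\cap\bar\gamma=C_{\bar\gamma}$, so $\bar\gamma\in C_\gamma$. Thus $H\cap\gamma\subseteq C_\gamma$.
- $H\cap\gamma$ is homogeneous for $f_\gamma$, by part **i** of that lemma applied to $(a,\gamma)\mapsto f_\gamma(a)$.

For nonempty $b\in[C_{\mathfrak B}]^{<\omega}$ with maximum $\gamma$, let $y(b)=(\beta_\gamma,g^\gamma(b\setminus\{\gamma\}))$ if this pair is defined and lies in $V_{\min b}$. Otherwise let $y(b)=\emptyset$. By the observations above, the first case always occurs when $b$ is a subset of a good set.

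The function $F(b)=\pi(f_{\mathfrak B}(b),y(b))$ is regressive, so it has a solution $s$. Every set of limit order type with pattern $s$ is good. Hence $s$ determines $\beta$ and $t$ such that $y(b)=(\beta,t(|b|-1))$ on *all* these sets.

Take such a set $H$ of order type greater than $\beta(t)$, and choose $\gamma\in H$ so that $H\cap\gamma$ has order type $\beta(t)=\beta_\gamma(t)$. Then $H\cap\gamma\subseteq C_\gamma$ is homogeneous for $f_\gamma$ and has pattern $t$ for $g^\gamma$. This contradicts the definition of $\beta_\gamma$. $\Box_{2.4}$

Theorems 2.3 and 2.4 give at once:

**Corollary 2.5.** *If $\theta$ is $\omega_1$-Erdős, then*
$$\text{first unfoldable}\ <\ \text{first }\theta\text{-long unfoldable}\ <\ \text{first almost }{<}\omega_1\text{-Erdős}\ \le\ \theta.\qquad\Box$$

In particular, the first unfoldable is never $\theta$-long unfoldable for a Ramsey $\theta$. So the hypothesis of [Vi 98, 1.4], under which unfoldability and long unfoldability would coincide, cannot hold.

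## 3. Unfoldables in $K$.

Up to Theorem 3.4 we assume that there is no inner model with a measurable cardinal. Let $K$ be the Dodd–Jensen core model, presented by a sequence of partial measures, with levels $K|\alpha$. The axiom $V=K$ implies our assumption. We use the following standard facts [DoJe 81], [Ze 02].

**(K1)** $K^K=K$, and $K^{V_\kappa}=K|\kappa=K\cap V_\kappa$. If $N$ is a transitive model of ZFC containing the countable ordinals, then $K^N\subseteq K$ and the levels of $K^N$ are mice.

**(K2)** $K$ is universal: in the coiteration of $K$ with a mouse $Q$, the $Q$-side does not drop, and its last model is an initial segment of the last model of the $K$-side.

**(K3)** A normal iteration has finitely many drops, and its critical points increase. A step with critical point $\mu$ adds no subsets of $\mu$ and does not increase the cardinality of the mouse.

**(K4)** Suppose one measure and its images are used from stage $\alpha$ up to stage $\eta$, with critical points $\kappa_\gamma$ and iteration map $i_{\alpha\eta}$. If $X\subseteq[\kappa_\alpha]^n$ is in the model at stage $\alpha$, then $i_{\alpha\eta}(X)$ contains either all or none of the $n$-element subsets of $\{\kappa_\gamma:\alpha\le\gamma<\eta\}$.

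**(K5)** There is no nontrivial elementary embedding $K\to K$.

By our assumption, $K$ has no total measure. Also, no mouse has two total measures: iterating the upper one through the ordinals would leave an inner model with a measurable.

### 3.1 Unfoldings that miss a mouse.

**Lemma 3.1.** *Let $N$ be an unfolding, and let $\theta<\eta<o(N)$ be uncountable cardinals such that $K|\theta$ is not an initial segment of $K^N$. Suppose $C,f,g\in K^N$, where $C$ is club in $\eta$, $f$ is regressive on $[C]^{<\omega}$, and $g:[C]^{<\omega}\to\lambda$ with $\lambda<\eta$. Then there is $H\in K$, a subset of $C$ of order type $\eta$, which is homogeneous for both $f$ and $g$.*

**Proof:** Let $Q$ be the passive level of $K^N$ of height $(\eta^+)^{K^N}$. By (K1), $Q$ is a mouse and belongs to $K$. It has no total measure, because $K^N\equiv K|\kappa$ has none.

Coiterate $K$ and $Q$, inside $K$. Any move of $Q$ would be a drop. So by (K2), $Q$ does not move and is an initial segment of the last model of the $K$-side $\langle M_\alpha:\alpha\le\zeta\rangle$.

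The first disagreement is below $\theta$, and $K$ has no total measure. So the $K$-side starts by dropping to a level of size at most $\theta$. Hence $|M_\alpha|\le\theta+|\alpha|$ for $\alpha>0$. As $o(Q)>\eta$, we have $\zeta\geq\eta$.

Beyond the last drop below $\eta$, the iteration up to $\eta$ uses the unique total measure of each model. Its critical points $\kappa_\alpha$ increase and are below $\eta$. Therefore their supremum is $\eta$, and $i_{\alpha\eta}(\kappa_\alpha)=\eta$. Later critical points are at least $\eta$, so by (K3) every subset of $\eta$ in $Q$ is in $M_\eta$. In particular $C,f,g\in M_\eta$.

Choose $\alpha<\eta$ beyond these drops, with $\lambda<\kappa_\alpha$ and with $C,f,g$ in the range of $i_{\alpha\eta}$. Put $H=\{\kappa_\gamma:\alpha\le\gamma<\eta\}$. For such $\gamma$, the preimage of $C$ in $M_\gamma$ is $C\cap\kappa_\gamma$, and it is unbounded in $\kappa_\gamma$. So $H\subseteq C$.

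Write $f=i_{\alpha\eta}(\bar f)$, and let $x$ be the value of $f$ on the first $n\geq1$ elements of $H$. Then $x<\kappa_\alpha$, so $i_{\alpha\eta}$ fixes $x$. Applying (K4) to $\{a\in[\kappa_\alpha]^n:\bar f(a)=x\}$ shows that $f$ has constant value $x$ on $[H]^n$. The same argument works for $g$. $\Box_{3.1}$

### 3.2 Two dichotomies.

Recall that $\kappa$ is **strongly unfoldable** if, for all $S$ and $\theta$, some unfolding of $(V_\kappa,\in,S)$ contains $V_\theta$. This is the end extension form of [Vi 98, Definition 4]; the translation to embeddings is the coding used in [Vi 98, 4.1].

**Theorem 3.2.** *Assume $V=K$. Then $\kappa$ is unfoldable iff it is strongly unfoldable, or it is weakly compact and $\kappa\to({<}\omega_1)^{<\omega}_{<\kappa}$.*

**Proof:** Each alternative implies unfoldability, the second by Theorem 1.3. Conversely, let $\kappa$ be unfoldable, and suppose that $g:[\kappa]^{<\omega}\to\lambda$ has no solution, where $\lambda<\kappa$.

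Given $S$ and a cardinal $\theta>\kappa$, take an unfolding $(N,\in,S',g')$ of height above $\eta=\theta^+$. By (K1) and elementarity, $N=K^N$. If $K|\theta\not\subseteq N$, Lemma 3.1 gives an uncountable subset of $\eta$ homogeneous for $g'$. By Lemma 1.1 its pattern is a solution for $g$, a contradiction. So $K|\theta\subseteq N$. Since $\theta$ was arbitrary and $V=K$, the cardinal $\kappa$ is strongly unfoldable. $\Box$

**Remark:** The theorem is not provable in ZFC alone. In the model of [CGHS 15] the first weakly compact is unfoldable. Both alternatives fail there, since each gives smaller weakly compact cardinals: the first by $\Sigma_2$-reflection, the second because there is an $\omega$-Erdős cardinal below $\kappa$.

**Theorem 3.3.** *Assume $V=K$. If $\kappa$ is long unfoldable, then either $\kappa\to_r({<}\omega_1)^{<\omega}_{<\kappa}$, or every $(V_\kappa,\in,S)$ has a chain of unfoldings with union $V$. Moreover, $\kappa$ is definably long unfoldable iff it is weakly compact and $\kappa\to_r({<}\omega_1)^{<\omega}_{<\kappa}$.*

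**Proof:** Let $(C,f,g)$ be a counterexample to the relation. Let $\langle N_i:i\in\mathrm{Ord}\rangle$ be a chain of unfoldings of $(V_\kappa,\in,S,C,f,g)$, and let $C',f',g'$ be the predicates of its union.

Suppose the union is not $V$. Then it fails to contain $K|\theta$ for some cardinal $\theta>\kappa$. As $C'$ is a club class, it has a limit point $\eta>\theta$ which is a cardinal. Choose $i$ with $o(N_i)>\eta$, and apply Lemma 3.1 to the restrictions of $C',f',g'$ to $\eta$. By Lemma 1.1 we get a solution for $(C,f,g)$, a contradiction. So the union is $V$.

By the elementary chain theorem, for each formula $\varphi$, the statement $\varphi(x)$ holds iff $N_i\models\varphi(x)$ for all sufficiently large $i$. If the chain were definable from a parameter, this would define truth in $V$, contrary to Tarski's theorem. Hence a definably long unfoldable cardinal satisfies the relation. The converse is Theorem 2.3. $\Box$

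### 3.3 Relativisation and consistency strength.

**Theorem 3.4.** *If $\kappa$ is unfoldable, it is unfoldable in $K$, and so satisfies one of the alternatives of Theorem 3.2 there. If $\kappa$ is weakly compact and $\kappa\to_r({<}\omega_1)^{<\omega}_{<\kappa}$, the same holds in $K$.*

**Proof:** Let $S\in K$ be a subset of $K|\kappa$, and let $(N,\in,S')\prec(N_1,\in,S_1)$ be distinct unfoldings of $(V_\kappa,\in,S)$. Then $(K^N,\in,S')$ is an unfolding of $(K|\kappa,\in,S)$. It belongs to $K^{N_1}\subseteq K$, because $V_\kappa$ satisfies '$S\cap V_\alpha\in K$ for all $\alpha$' and $N$ is a rank initial segment of $N_1$.

If $\kappa$ is unfoldable, such pairs exist with $o(N)$ arbitrarily large. To find them, add as a predicate the club of $\alpha$ with $(V_\alpha,\in,S\cap V_\alpha)\prec(V_\kappa,\in,S)$, take a high unfolding $N_1$, and cut it at a high point of the extended club. This proves the first claim.

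For the second, take the chain $\langle N_\delta\rangle$ from the proof of Theorem 2.3. By the first paragraph each $(K^{N_\delta},\in,S_\delta)$ is in $K$, so $\kappa$ is weakly compact in $K$. Now let $S$ code a triple $(C,f,g)\in K$ as in the definition of $\to_r$, and let $W=\bigcup_\delta N_\delta$.

Send $c_n$ to $c_{n+1}$ for $n<\omega$, and fix all the other $c_i$. This induces a nontrivial elementary embedding $K^W\to K^W$. By (K5), $K^W\neq K$. So for some cardinal $\theta>\kappa$, the level $K|\theta$ is not an initial segment of $K^W$.

Choose a cardinal $\eta>\theta$ which is a limit point of the extension of $C$ to $W$, and choose $\delta$ with $o(N_\delta)>\eta$. Lemma 3.1 gives a homogeneous set $H\in K$ of order type $\eta$. Applying Lemma 1.1 inside $K$ to the unfolding $K^{N_\delta}$, we obtain a solution for $(C,f,g)$ in $K$. $\Box_{3.4}$

**Theorem 3.5.** *The following theories are equiconsistent.*

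**i** *ZFC $+\ V=K\ +$ there is a definably long unfoldable cardinal.*

**ii** *ZFC $+$ there is a weakly compact $\kappa$ with $\kappa\to_r({<}\omega_1)^{<\omega}_{<\kappa}$.*

*Both are strictly weaker in consistency strength than an almost ${<}\omega_1$-Erdős cardinal.*

In **i** the defining formula may be taken to be the one from Theorem 2.3. No other choice gives a weaker theory.

**Proof:** By Theorem 3.3, **i** implies **ii**, whatever formula is used. If $\theta$ is almost ${<}\omega_1$-Erdős, then $V_\theta$ is a model of **ii** by Theorem 2.4. In particular, an inner model with a measurable cardinal implies Con(**ii**).

Suppose **ii** is consistent. By Gödel's second incompleteness theorem, so is **ii** $+\ \neg$Con(**ii**). That theory proves that there is no inner model with a measurable. By Theorems 3.4 and 2.3, it therefore proves that $K$ satisfies **i**. $\Box_{3.5}$

We have proved the dichotomy of Theorem 3.2 only for the Dodd–Jensen core model. In any model, Theorem 1.3 gives it for cardinals below an $\omega_1$-Erdős cardinal. The remaining case is left open.

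**Question 1.** *Does Theorem 3.2 hold in the core model below a Woodin cardinal?*
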